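\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\ra{\rangle}
\def\la{\langle}
\def\Tr{{\rm Tr}}

\begin{document}

\title{GLUEBALL AND OCTET CONTENT OF THE SCALAR MESONS\\ WITHOUT A FIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The glueball--quarkonium mixing in $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$
is treated analytically, with the widths included in the mass matrix. A
broken-SU(3) sum rule and the $K_0^*(1430)$ width limit the octet
probability of $f_0(1500)$ to about one quarter, against the $99\%$ of the
standard fit. For a flavor-blind glueball we derive an exact reciprocity
relation: the coefficient of each resonance in the glueball is proportional
to the difference of the other two poles, divided by its own octet
component. With the central values of the radiative $J/\psi$ data, it
follows within the three-state model that $f_0(1710)$ is at least $76\%$
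glueball and $f_0(1370)$ at least $55\%$ octet. These bounds hold for all
phases and over the whole allowed range of the $f_0(1370)$ pole. They need
no lattice input, no OZI rule for the decays and no $f_0(1370)$ rate. For a
real mass matrix the mixing is obtained in closed form. It accommodates the
$K_0^*(1430)$ width and the radiative yield of $f_0(1500)$, which the
standard solution underestimates by factors of about 4 and 100.
\end{abstract}

\section{INTRODUCTION}

A $q\bar q$ nonet has room for only two of the three isoscalars
$f_0(1370)$, $f_0(1500)$ and $f_0(1710)$, and how the scalar glueball $G$
is shared among them has been debated for thirty years. Amsler and Close
\cite{AC} placed it mainly in $f_0(1500)$, and Lee and Weingarten \cite{LW}
mainly in $f_0(1710)$. Cheng, Chua and Liu \cite{Cheng,CCL} combined lattice
masses with a fit to the decays and found
\begin{equation}\label{eq:old}
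\begin{pmatrix} f_0(1370)\\ f_0(1500)\\ f_0(1710)\end{pmatrix}=
\begin{pmatrix} 0.78&0.51&-0.36\\ -0.54&0.84&0.03\\ 0.32&0.18&0.93\end{pmatrix}
\begin{pmatrix}|N\ra\\ |S\ra\\ |G\ra\end{pmatrix},
\end{equation}
where $N=(u\bar u+d\bar d)/\sqrt2$ and $S=s\bar s$. Here $f_0(1710)$ is the
glueball, $f_0(1500)$ is $99\%$ octet and $f_0(1370)$ is close to a singlet.
An update \cite{CCL15} left this matrix almost unchanged, and more recent
work also takes $f_0(1500)$ to be the octet partner of $K_0^*(1430)$
\cite{KS,Gui}.

This scheme faces four difficulties. (i) If $f_0(1500)$ were the octet,
SU(3) would give $\Gamma(K_0^*\to K\pi)\approx50$ MeV, whereas experiment
gives about 200 MeV. Klempt and Sarantsev \cite{KS} met a factor of seven
in the squared coupling and left it unexplained. (ii) If radiative $J/\psi$
decay proceeds through $G$, Eq.~(\ref{eq:old}) puts the yield of $f_0(1500)$
at $10^{-3}$ of that of $f_0(1710)$. The observed ratio is about $10^{-1}$
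\cite{CCL15}. (iii) The widths are comparable to the level spacings, so the
resonances need not be orthogonal. (iv) The glueball fraction rests on
lattice inputs and a decay model. Reading it from the three radiative yields
instead \cite{Guo} requires that of $f_0(1370)$, whose measurements differ
by a factor of ten. Comparing the $f_0(1710)$ yield with the lattice rate
for a pure glueball, which does not presuppose three states, gives a lower
limit of only $30\%$ \cite{Gui}.

In this work we replace the fit by identities and inequalities valid for
finite widths. They establish the glueball dominance of $f_0(1710)$ from
fewer inputs, and they reverse the octet assignment of the other two states.
Parts of this picture have appeared before. The narrowness of $f_0(1500)$
relative to $K_0^*(1430)$ was a qualitative argument in \cite{AC}. A
coupled-channel fit by Albaladejo and Oller \cite{AO} favored an octet
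$f_0(1370)$ and a gluonic $f_0(1710)$, and a fit in a linear sigma model
\cite{JGR} gave probabilities similar to those of our final matrix. Closed
expressions for the mixing in terms of masses, including complex ones, are
given in \cite{BP,Maj}. What we add is the reciprocity relation
(\ref{eq:rec}) between production and octet decay, the bounds
(\ref{eq:p2}), (\ref{eq:p1}), (\ref{eq:glue}) and (\ref{eq:glue2}), and the
resulting matrix (\ref{eq:new}).

\section{Mixing Matrix}

We work in the basis $|8\ra=(|N\ra-\sqrt2|S\ra)/\sqrt3$,
$|1\ra=(\sqrt2|N\ra+|S\ra)/\sqrt3$, $|G\ra$. The model is defined by an
energy-independent matrix
\begin{equation}\label{eq:H}
H=M-\frac i2\,\Gamma=
\begin{pmatrix}\mu_8&\epsilon&v\\ \epsilon&\mu_1&w\\ v&w&\mu_G\end{pmatrix},
\end{equation}
with $M$ and $\Gamma$ real and symmetric and $\Gamma\ge0$. The mass matrix
of \cite{Cheng} is the case $\Gamma=0$. In terms of its annihilation
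parameters $x,x_s,x_{ss}$ and glueball mixing parameters $y,y_s$,
\begin{equation}
\epsilon=-\frac{\sqrt2}{3}(M_S-M_N-2x+x_s+x_{ss}),\qquad
w=\frac{2y+y_s}{\sqrt3},\qquad v=\sqrt{\frac23}\,(y-y_s).
\end{equation}
Let $i=1,2,3$ label $f_0(1370)$, $f_0(1500)$, $f_0(1710)$. Their poles
$\lambda_i=m_i-i\Gamma_i/2$ are the distinct eigenvalues of $H$. We write
the eigenvectors, normalized to unit length, as
\begin{equation}
|f_i\ra=u_i|8\ra+s_i|1\ra+\gamma_i|G\ra ,
\end{equation}
and call $p_i=|u_i|^2$ and $g_i=|\gamma_i|^2$ the octet and glueball
probabilities.

The decay amplitudes $a_\pi$ and $a_K$ are linear in the decaying state.
They and the couplings $h_K$, $h_a$ of $K_0^*(1430)$, $a_0(1450)$ are
normalized by
\begin{align}
\Gamma(f\to\pi\pi)&=3\beta|a_\pi|^2, &
\Gamma(f\to K\bar K)&=4\beta|a_K|^2,\nonumber\\
\Gamma(K_0^*\to K\pi)&=\tfrac92\beta|h_K|^2, &
\Gamma(a_0\to K\bar K)&=3\beta|h_a|^2, \label{eq:widths}
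\end{align}
where $\beta$ is twice the decay momentum divided by the mass. In
extracting amplitudes we make the usual approximation of evaluating $\beta$
at the resonance mass. The inputs are collected in Table~\ref{tab:in}.
Numerical bounds refer to their central values unless stated otherwise.

\begin{table}[t]
\caption{Inputs, from \cite{PDG} except for
${\cal B}(f_0(1710)\to K\bar K)$, which is taken from \cite{AO} as in
\cite{CCL15}. The $\pi\pi$ fraction of $f_0(1710)$ follows from it and the
last column, which lists $10^4\,{\cal B}(J/\psi\to\gamma f\to\gamma PP)$.
The $f_0$ masses and widths are used as pole parameters.}\label{tab:in}
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
Mode & $m$, $\Gamma$ (MeV) & ${\cal B}$ & $\beta$ &
Ampl. (MeV$^{1/2}$) & $J/\psi$\\ \hline
$K_0^*(1430)\to K\pi$ & 1431, $220\pm38$ & $0.93\pm0.10$ & 0.868 & 7.24 & \\ \hline
$f_0(1500)\to\pi\pi$ & 1522, $108\pm33$ & $0.345\pm0.022$ & 0.983 & 3.55 & $1.09\pm0.24$\\
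$f_0(1500)\to K\bar K$ & & $0.085\pm0.010$ & 0.758 & 1.74 & \\ \hline
$f_0(1710)\to\pi\pi$ & 1733, $150^{+12}_{-10}$ & 0.144 & 0.987 & 2.70 & $3.8\pm0.5$\\
$f_0(1710)\to K\bar K$ & & $0.36\pm0.12$ & 0.820 & 4.06 & $9.5^{+1.0}_{-0.5}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\medskip\noindent{\it The octet in $f_0(1500)$.}
Consider first SU(3)-symmetric couplings. The octet has
$a_\pi=-2a_K=h_K=h_a$. Every singlet has $a_\pi=a_K$, whether it is made of
quarks or gluons and whether or not it obeys the OZI rule. The difference
$a_\pi-a_K$ therefore measures the octet component of a resonance.

Its normalization can be controlled when SU(3) is broken. Let $X$ and $P$
be the traceless scalar and pseudoscalar octet matrices and
$T={\rm diag}(0,0,1)$. To first order in $T$, the most general
$C$-invariant flavor structure of the amplitude is
\begin{equation}
b_0\Tr(XPP)+\tfrac12b_1\Tr(\{T,X\}PP)+b_2\Tr(XPTP)
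+b_3\Tr(TX)\Tr(PP)+b_4\Tr(TP)\Tr(XP).
\end{equation}
The $b_4$ term always contains an $\eta_8$. The $b_3$ term affects only
$|8\ra$ and cancels in $a_\pi-a_K$. Define $h$ by $a_\pi-a_K=3h/2$ for
$|8\ra$. Up to a common factor, the first three terms give
$h_K=b_0+b_1/2$ and $h_a=b_0+b_2$, and for $|8\ra$ they give $a_\pi=b_0$
and $a_K=(b_0+b_2)/2-(b_0+b_1)$. Hence
\begin{equation}\label{eq:sum}
h=\tfrac13(4h_K-h_a),
\end{equation}
a coupling sum rule of the type introduced in \cite{MG}. It is free of
$\eta$--$\eta'$ mixing. It gives $|h|\ge|h_K|$ whenever $|h_a|\le|h_K|$,
that is, whenever $\Gamma(a_0\to K\bar K)\lesssim114$ MeV. The tabulated
value is about 21 MeV \cite{PDG}. The weak $a_0(1450)$ coupling thus makes
the isoscalar octet coupling larger, and cannot explain a narrow octet
$f_0(1500)$.

To allow for breaking in the singlet decays, suppose that
$|a_\pi-a_K|\le\frac32\xi|h|$ for every normalized singlet state. The
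singlet part of $f_0(1500)$ has norm $\sqrt{1-p_2}$, so the triangle
inequality gives
\begin{equation}\label{eq:p2}
\sqrt{p_2}-\xi\sqrt{1-p_2}\;\le\;\frac{2(|a_\pi|+|a_K|)}{3|h|}\;\le\;0.488 .
\end{equation}
No property of $H$ has been used. The result holds for all phases and for
any number of glueballs or other singlets. For $\xi=0$,
\begin{equation}\label{eq:p2num}
p_2\le0.24 ,
\end{equation}
where the right-hand side has an experimental error of $0.09$.

The bound rises only to $0.35$ if $a_0(1450)$, with $m=1439$ MeV and
$\Gamma=258$ MeV, decays entirely to $K\bar K$. It also rises to $0.35$ for
$\xi=0.125$, which is the whole difference $|a_K|-|a_\pi|$ of $f_0(1710)$ in
these units. By contrast, $p_2\ge0.9$ would need $\xi>1.4$: a breaking
effect larger than the symmetric amplitude.

Chiral suppression \cite{Chanowitz} hardly matters here. Suppose that the
octet couplings are symmetric and that the singlets have $a_K=ra_\pi$ with a
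common $r>0$. Then for each resonance
\begin{equation}\label{eq:r}
ra_\pi-a_K=(r+\tfrac12)\,h\,u_i .
\end{equation}
Since $|a_K|<|a_\pi|/2$ for $f_0(1500)$, this gives
$p_2\le|a_\pi/h|^2\approx0.24$ for every $r$.

\medskip\noindent{\it The octet in $f_0(1370)$.}
For finite widths the $p_i$ need not add up to one, but the deviation is
bounded. From $H-H^\dagger=-i\Gamma$ one has the Bell--Steinberger relation
\cite{BS}
\[
(\lambda_j-\lambda_i^*)\la f_i|f_j\ra=-i\la f_i|\Gamma|f_j\ra .
\]
In particular $\la f_i|\Gamma|f_i\ra=\Gamma_i$, and the Schwarz inequality
for $\Gamma$ gives
\begin{equation}
|\la f_2|f_3\ra|\le\sigma\equiv
\frac{\sqrt{\Gamma_2\Gamma_3}}{|\lambda_3-\lambda_2^*|}=0.515 .
\end{equation}
Because $H$ is symmetric, $f_1^Tf_2=f_1^Tf_3=0$. The complex conjugate of
$f_1$ is therefore the unit normal to the plane spanned by $f_2$ and $f_3$.
Since $|8\ra$ is real, its projection on this plane has squared length
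exactly $1-p_1$. Evaluating the projection with the inverse Gram matrix of
$f_2$ and $f_3$, we find
\begin{equation}\label{eq:p1}
1-p_1=\frac{p_2+p_3-2\,{\rm Re}\,(u_2u_3^*\la f_2|f_3\ra)}{1-|\la f_2|f_3\ra|^2}
\le\frac{p_2+p_3+2\sigma\sqrt{p_2p_3}}{1-\sigma^2}.
\end{equation}
Neither the mass nor the width of $f_0(1370)$ enters.

\medskip\noindent{\it Reciprocity.}
To locate the glueball we consider three hypotheses, of which any two will
be enough.
\begin{itemize}
\item[(a)] The glueball mixing is flavor blind: $v=0$, absorptive part
included. We set aside the case $\epsilon w=0$, in which $|8\ra$ or $|G\ra$
does not mix at all.
\item[(b)] Radiative $J/\psi$ decay feeds the three states through $|G\ra$,
as is commonly assumed \cite{Cheng,Gui,Guo}.
\item[(c)] Equation (\ref{eq:r}) holds with $1\le r\le2.5$, and
$a_K/a_\pi$ is real and negative for $f_0(1500)$, and real and positive for
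$f_0(1710)$. These are also the signs of the favored fit in \cite{CCL}.
\end{itemize}

Expand the glueball as $|G\ra=\sum_i\kappa_i|f_i\ra$. Under (a), the matrix
elements $\la8|H^n|G\ra$ for $n=0,1,2$ give
\begin{equation}\label{eq:moments}
\sum_i\kappa_iu_i=0,\qquad \sum_i\lambda_i\kappa_iu_i=0,\qquad
\sum_i\lambda_i^2\kappa_iu_i=\epsilon w .
\end{equation}
This Vandermonde system has the unique solution
\begin{equation}\label{eq:rec}
\kappa_iu_i=\frac{\epsilon w}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)},
\qquad\mbox{so that}\qquad
|G\ra\propto\sum_{\rm cyclic}\frac{\lambda_j-\lambda_k}{u_i}\,|f_i\ra ,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. This is the reciprocity relation. It is exact
in the widths, in $M_S-M_N$ and in the annihilation terms. In terms of
\begin{equation}
t=\left|\frac{\kappa_2}{\kappa_3}\right|,\qquad
A=\left|\frac{\lambda_1-\lambda_3}{\lambda_1-\lambda_2}\right|,\qquad
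B=\left|\frac{\lambda_2-\lambda_3}{\lambda_1-\lambda_3}\right|,
\end{equation}
it implies
\begin{equation}\label{eq:rec2}
t^2p_2=A^2p_3,\qquad |\kappa_1|^2p_1=B^2|\kappa_2|^2p_2 .
\end{equation}

The $f_0(1370)$ pole is estimated to lie in the rectangle
$(1250\mbox{--}1440)-i(60\mbox{--}300)$ MeV \cite{PDG}. The set of
$\lambda_1$ with $A^2\ge2$ is a disk. It contains the four corners, where
$A^2=2.03$, $2.11$, $3.15$ and $12.7$, and hence the whole rectangle. Also
$|\lambda_2-\lambda_3|=212$ MeV and $|\lambda_1-\lambda_3|\ge293$ MeV.
Throughout the allowed range, therefore,
\begin{equation}\label{eq:AB}
A^2\ge2,\qquad B^2\le0.524 .
\end{equation}

Under (b), the amplitude for $J/\psi\to\gamma c$ at hadronic mass $E$ is
proportional to $\sum_i\kappa_ia_c(f_i)/(E-\lambda_i)$. Integrating the
square of one term gives a product branching fraction
${\cal B}_{ic}\propto|\kappa_i|^2\Gamma(f_i\to c)/\Gamma_i$. Thus
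$|\kappa_i|^2$ is proportional to the total yield of $f_i$. The yield of
$f_0(1500)$ is $3.2\times10^{-4}$ by Table~\ref{tab:in}, and the observed
modes of $f_0(1710)$ already add up to $2.1\times10^{-3}$ \cite{Gui,PDG}.
Hence
\begin{equation}\label{eq:t}
t^2\le0.15 ,
\end{equation}
with an error of $0.04$. Unseen modes of $f_0(1710)$, or a correction for
the photon phase space, would only lower $t$.

For $r=1$, hypotheses (a) and (b) turn the first of Eqs.~(\ref{eq:rec2})
into a relation among observables:
\begin{equation}\label{eq:test}
\frac{D_2}{D_3}=A,\qquad
D_i=\sqrt{\Gamma_i}\,\left|\sqrt{\frac{{\cal B}_{i,\pi\pi}}{3\beta_\pi}}
-e^{i\phi_i}\sqrt{\frac{{\cal B}_{i,K\bar K}}{4\beta_K}}\,\right| ,
\end{equation}
where $\phi_i=\arg(a_K/a_\pi)$. The signs in (c) give
$D_2/D_3=1.35\pm0.35$. The other three sign choices give $0.46$, $0.27$ and
$0.09$, far below the required $\sqrt2$. The two dispersive determinations
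of $\lambda_1$, namely $1245-300i$ and $1380-220i$ MeV \cite{PRR}, predict
$1.45$ and $1.75$.

\medskip\noindent{\it The glueball in $f_0(1710)$.}
The condition $\la1|G\ra=0$ reads
$\kappa_3s_3=-\kappa_2s_2-\kappa_1s_1$. Using $|s_i|^2\le1-p_i$ and
$1-g_3=p_3+|s_3|^2$, we obtain
\begin{equation}\label{eq:master}
1-g_3\le p_3+\left(t\sqrt{1-p_2}
+\left|\frac{\kappa_1}{\kappa_3}\right|\sqrt{1-p_1}\right)^2 .
\end{equation}
Under (a), Eq.~(\ref{eq:rec2}) eliminates the poorly known $\kappa_1$. The
bracket becomes $t\,[\sqrt{1-p_2}+\sqrt{p_2}\,B\sqrt{1/p_1-1}\,]$, and the
Schwarz inequality yields
\begin{equation}\label{eq:glue}
g_3\;\ge\;1-p_3-t^2\left[1+B^2\left(\frac1{p_1}-1\right)\right].
\end{equation}
The right-hand side decreases with $p_3$, $t$ and $B$ and increases with
$p_1$, so one-sided limits on these quantities may be inserted.

Assume first (a) and (b). Equations (\ref{eq:p2num}), (\ref{eq:rec2}),
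(\ref{eq:AB}) and (\ref{eq:t}) give $p_3\le t^2p_2/2\le0.018$. Then
Eq.~(\ref{eq:p1}) gives $1-p_1\le0.444$, and Eq.~(\ref{eq:glue}) gives
$1-g_3\le0.231$. Thus
\begin{equation}\label{eq:main}
g_3\ge0.76,\qquad p_1\ge0.55
\end{equation}
for all phases and every allowed $f_0(1370)$ pole. The glueball dominance
survives when the inputs are relaxed, as Table~\ref{tab:out} shows.

\begin{table}[t]
\caption{Lower bounds under (a) and (b), over the whole range of the
$f_0(1370)$ pole. Each relaxed input lies more than one standard deviation
above its central value.}\label{tab:out}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$p_2\le$ & $t^2\le$ & Octet in $f_0(1370)$ & Glueball in $f_0(1710)$\\ \hline
0.24 & 0.15 & $\ge0.55$ & $\ge0.76$\\
0.24 & 0.20 & $\ge0.53$ & $\ge0.68$\\
0.35 & 0.15 & $\ge0.35$ & $\ge0.67$\\
0.35 & 0.20 & $\ge0.32$ & $\ge0.54$\\ \hline
\end{tabular}
\end{center}
\end{table}

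Next assume (a) and (c), so that nothing is supposed about the production
mechanism. By Eq.~(\ref{eq:r}), $|hu_3|=|2.70r-4.06|/(r+\frac12)$. The
fraction inside the modulus is monotonic in $r$, and the two endpoints give
$|hu_3|<0.91$. Likewise $|hu_2|$ stays between $3.53$ and $3.54$. Hence
$p_3/p_2\le0.066$ and $p_3\le0.016$, and Eq.~(\ref{eq:p1}) gives
$1/p_1-1\le0.78$. With $t^2=A^2p_3/p_2$, Eq.~(\ref{eq:glue}) becomes
\begin{equation}
g_3\ge0.984-0.066\,A^2(1+0.78B^2).
\end{equation}
This exceeds $0.82$ and $0.73$ at the two dispersive poles. Since
$A\le1+AB$ and $AB=212\,{\rm MeV}/|\lambda_1-\lambda_2|$, it exceeds $1/2$
whenever $|\lambda_1-\lambda_2|\ge155$ MeV.

Finally assume (b) and (c), so that $v$ and $\lambda_1$ are arbitrary. The
first of Eqs.~(\ref{eq:moments}) still holds and gives
$|\kappa_1/\kappa_3|\sqrt{p_1}\le t\sqrt{p_2}+\sqrt{p_3}$. Inserting this in
Eq.~(\ref{eq:master}) and applying the Schwarz inequality as before,
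\begin{equation}\label{eq:glue2}
g_3\ge1-p_3-\frac{\big[t+\sqrt{p_3(1-p_1)}\,\big]^2}{p_1}\ge0.58 .
\end{equation}

\medskip\noindent{\it The matrix in closed form.}
For a direct comparison with Eq.~(\ref{eq:old}), take $H$ real and $v=0$.
Then $\kappa_i=\gamma_i$ and $\sum_ip_i=\sum_ig_i=1$. The moments of $H$ in
$|8\ra$ and $|G\ra$, the first row of the eigenvalue equation and
Eq.~(\ref{eq:rec}) give
\begin{align}
\mu_8&=\sum_ip_im_i, & \epsilon^2&=\sum_ip_i(m_i-\mu_8)^2, &
s_i&=\frac{m_i-\mu_8}{\epsilon}\,u_i,\nonumber\\
\mu_G&=\sum_ig_im_i, & 3y^2&=\sum_ig_i(m_i-\mu_G)^2, &
g_i&\propto\frac{(m_j-m_k)^2}{p_i}. \label{eq:closed}
\end{align}
Conversely, any positive $p_i$ with unit sum can occur. The vectors $(u_i)$
and $(s_i)$ so defined are orthonormal, and their cross product defines
$(\gamma_i)$. Since $(m_iu_i)$ lies in their span,
$v=\sum_im_iu_i\gamma_i=0$. This is the classical reconstruction of a
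tridiagonal matrix from spectral data \cite{dBG}.

Two numbers besides the masses thus fix the mixing. We take $h=h_K$, which
gives $p_2=0.238$ for the sign in (c), and $t^2=0.12$, which follows from the
branching fractions in Table~\ref{tab:in}. For $m_1=1380$ MeV,
Eq.~(\ref{eq:rec2}) gives $p_3=0.0046$, and so $p_1=0.757$. Choosing
$\epsilon<0$, as expected if $s\bar s$ is the heavier quarkonium, we arrive
at
\begin{equation}\label{eq:new}
\begin{pmatrix} f_0(1370)\\ f_0(1500)\\ f_0(1710)\end{pmatrix}=
\begin{pmatrix} 0.89&-0.43&-0.11\\ 0.38&0.87&-0.32\\ 0.24&0.25&0.94\end{pmatrix}
\begin{pmatrix}|N\ra\\ |S\ra\\ |G\ra\end{pmatrix}.
\end{equation}
Now $f_0(1710)$ is $88\%$ glueball and $f_0(1370)$ is $76\%$ octet, while
$f_0(1500)$ is two thirds singlet quarkonium with $11\%$ glue. The
$K_0^*(1430)$ width and the ratio of radiative yields are reproduced by
construction. So are the four $f_0$ partial widths of Table~\ref{tab:in},
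with Eq.~(\ref{eq:r}) fixing $r=1.2$ or $1.9$. As $m_1$ runs from 1250 to
1440 MeV, $g_3$ and $p_1$ change by about $0.01$. As $t^2$ runs from $0.07$
to $0.17$, $g_3$ moves from $0.93$ to $0.84$.

\medskip
We close with five comments.

(i) The unmixed parameters are now outputs. Equation (\ref{eq:closed}) gives
$\mu_G=1707$ MeV and $y=43$ MeV, to be compared with the quenched lattice
values $1710\pm50\pm80$ MeV \cite{Chen} and $43\pm31$ MeV \cite{LW}. It gives
$\mu_8=1415$ MeV, close to the Gell-Mann--Okubo value of 1428 MeV, and
$\epsilon=-64$ MeV. These last two numbers do depend on $m_1$. For
flavor-blind annihilation they imply $M_N=1.32$ GeV and $M_S=1.46$ GeV. The
splitting is larger than in \cite{Cheng}, but agrees with the lattice values
$1.42\pm0.13$ and $1.46\pm0.05$ GeV used there.

(ii) The solution requires a strong violation of the OZI rule: the singlet
quarkonium couples to $\pi\pi$ with roughly a tenth of the nonet amplitude.
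A large violation cannot be avoided by any real three-state mixing with these
inputs and the signs in (c), whatever the glueball couplings. Some normalized
combination of $f_2$ and $f_3$ has no glue and equals $n|N\ra+n'|S\ra$. Nonet
symmetry would give it
\[
3a_\pi^2+4a_K^2=3h_K^2\,[3n^2+(n+\sqrt2n')^2]\ge3(3-\sqrt3)h_K^2=199\ {\rm MeV}.
\]
But the vectors $(\sqrt3a_\pi,2a_K)$ of the two resonances are
$(6.16,-3.48)$ and $(4.68,8.12)$. The largest eigenvalue of their Gram
matrix limits the same quantity to 88 MeV. For this reason we do not use the
OZI estimate of the ratio of $J/\psi\to\omega f_0(1710)$ to
$J/\psi\to\phi f_0(1710)$. It would be near one for Eq.~(\ref{eq:new}), two
standard deviations below the value $6.6\pm2.7$ quoted in \cite{Cheng}.

(iii) For $v\ne0$ the right-hand sides of Eqs.~(\ref{eq:moments}) become
$0$, $v$ and $\epsilon w+v(\mu_8+\mu_G)$. The numerator in
Eq.~(\ref{eq:rec}) is then $\epsilon w+v(\lambda_i-\mu_1)$. With
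$y/y_s\approx1.2$ \cite{LW} and the parameters above, we estimate that $A$
and $B$ are multiplied by $1.4$ and $1.2$. This would lower the first bound
in Eq.~(\ref{eq:main}) only to $0.74$, but it means that
Eq.~(\ref{eq:test}) is not a precision test.

(iv) The decisive measurements concern $f_0(1370)$. For $r=1.2$,
Eq.~(\ref{eq:new}) predicts $\pi\pi$ and $K\bar K$ amplitudes of opposite
sign and $\Gamma(K\bar K)/\Gamma(\pi\pi)\approx0.2$, against $0.79$ in
\cite{Cheng}. Reported values range from $0.08$ to $1.33$ \cite{CCL}. Under
(a) and (b), Eq.~(\ref{eq:rec2}) also limits its radiative yield to a quarter
of that of $f_0(1500)$. This is in line with the analysis of \cite{JPAC},
which needs no $f_0(1370)$ in radiative decay. It conflicts with the sizable
singlet-like signal of \cite{KS,Sar}.

(v) Like Eq.~(\ref{eq:old}), our glueball fractions presuppose one nonet and
one glueball. They do not exclude a glueball spread over heavier states
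\cite{KS,Sar}. A real three-state matrix obeys $\sqrt3\,|y|\le(m_3-m_1)/2$,
or $|y|<140$ MeV. The mixing energy $231\pm14$ MeV recently found in
one-flavor QCD at a single lattice spacing \cite{Gui} would call for more
states if it persists in the continuum with three flavors. The first two sum
rules in Eq.~(\ref{eq:moments}) would then remain valid for any number of
nonets, with $u_i$ replaced by $a_\pi-a_K$. They require only that $|G\ra$
and $H|G\ra$ be singlets and that the decay couplings be SU(3) symmetric.

\begin{thebibliography}{99}

\bibitem{AC} C. Amsler and F.E. Close, Phys. Lett. B {\bf 353}, 385 (1995);
Phys. Rev. D {\bf 53}, 295 (1996).

\bibitem{LW} W. Lee and D. Weingarten, Phys. Rev. D {\bf 61}, 014015 (2000).

\bibitem{Cheng} H.Y. Cheng, hep-ph/0609229.

\bibitem{CCL} H.Y. Cheng, C.K. Chua, and K.F. Liu, Phys. Rev. D {\bf 74},
094005 (2006).

\bibitem{CCL15} H.Y. Cheng, C.K. Chua, and K.F. Liu, Phys. Rev. D {\bf 92},
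094006 (2015).

\bibitem{KS} E. Klempt and A.V. Sarantsev, Phys. Lett. B {\bf 826}, 136906
(2022).

\bibitem{Gui} L.C. Gui, W. Sun, Y. Chen, M. Gong, G. Li, and Z. Liu,
arXiv:2607.17294.

\bibitem{Guo} X.D. Guo, H.W. Ke, M.G. Zhao, L. Tang, and X.Q. Li, Chin.
Phys. C {\bf 45}, 023104 (2021).

\bibitem{AO} M. Albaladejo and J.A. Oller, Phys. Rev. Lett. {\bf 101},
252002 (2008).

\bibitem{JGR} S. Janowski, F. Giacosa, and D.H. Rischke, Phys. Rev. D
{\bf 90}, 114005 (2014).

\bibitem{BP} L. Burakovsky and P.R. Page, Phys. Rev. D {\bf 59}, 014022
(1999).

\bibitem{Maj} M. Majewski, hep-ph/0509008; arXiv:1406.2543.

\bibitem{PDG} Particle Data Group, S. Navas {\it et al.}, Phys. Rev. D
{\bf 110}, 030001 (2024).

\bibitem{MG} M. Muraskin and S.L. Glashow, Phys. Rev. {\bf 132}, 482 (1963).

\bibitem{Chanowitz} M.S. Chanowitz, Phys. Rev. Lett. {\bf 95}, 172001 (2005).

\bibitem{BS} J.S. Bell and J. Steinberger, in {\it Proceedings of the Oxford
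International Conference on Elementary Particles} (1965); T.D. Lee and
L. Wolfenstein, Phys. Rev. {\bf 138}, B1490 (1965).

\bibitem{PRR} J.R. Pel\'aez, A. Rodas, and J. Ruiz de Elvira, Phys. Rev.
Lett. {\bf 130}, 051902 (2023).

\bibitem{dBG} C. de Boor and G.H. Golub, Linear Algebra Appl. {\bf 21}, 245
(1978).

\bibitem{Chen} Y. Chen {\it et al.}, Phys. Rev. D {\bf 73}, 014516 (2006).

\bibitem{JPAC} A. Rodas {\it et al.} (JPAC), Eur. Phys. J. C {\bf 82}, 80
(2022).

\bibitem{Sar} A.V. Sarantsev, I. Denisenko, U. Thoma, and E. Klempt, Phys.
Lett. B {\bf 816}, 136227 (2021).

\end{thebibliography}
\end{document}
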